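\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\oo}{\otimes}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

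\title[Line bundles on the flag variety of $\SL_4$]{Vanishing of cohomology of line bundles on the flag variety of $\SL_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be the variety of complete flags in a four-dimensional vector space over a field of characteristic $p>0$. For every line bundle $\mc{L}$ on $\F$ and every $i$, we decide whether $H^i(\F,\mc{L})$ vanishes. The answer is a list of inequalities between leading terms of $p$-adic expansions, and it has the same form for all primes. The corresponding problem for $\SL_3$ was solved by Griffith in the 1970s, and the case of $\SL_4$ had remained open. We deduce that a line bundle on $\F$ has at most three non-zero cohomology groups, that they occur in consecutive degrees, and we list the line bundles with no cohomology. The proof combines tilting modules for $\GL_2$ with Frobenius splitting and Koszul complexes.
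\end{abstract}

\maketitle

\section{Introduction}

Deciding which cohomology groups of a line bundle on a flag variety are non-zero is a long-standing problem in modular representation theory \cite{And23}. In characteristic zero at most one group survives, and the Borel--Weil--Bott theorem locates it. In characteristic $p>0$ several groups can be non-zero at once. Kempf's theorem \cite{Kem} treats dominant weights, and Andersen's theorem \cite{And79} treats $H^1$. For complete flags in a three-dimensional space the problem was solved by Griffith \cite{Gri}, and the characters were later computed by Donkin and Liu \cite{Don07,Liu}. The other groups of rank two are studied in \cite{And81,AK}. Gao and Raicu \cite{GR} extended Griffith's theorem to the point--hyperplane incidence correspondence in any dimension, where the characters are now also known \cite{KMRR}.

For complete flags in a four-dimensional space the problem has remained open (see \cite[Section~1]{GRV}). The goal of this paper is to solve it, for all line bundles and all primes. To our knowledge, this is the first simple group of rank three for which the vanishing problem is settled. We do not compute the characters of the non-zero groups.

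Let $V$ be a vector space of dimension $4$ over an algebraically closed field $\kk$ of characteristic $p>0$. Let $\F$ be its complete flag variety, with tautological quotient bundles $\mc{Q}_j$ of rank $j$. Every line bundle on $\F$ is uniquely of the form
\[ \mc{L}(x)=\bigotimes_{j=1}^3(\det\mc{Q}_j)^{x_j-1},\qquad x=(x_1,x_2,x_3)\in\Z^3,\]
and we put $H^i(x)=H^i(\F,\mc{L}(x))$. Thus the line bundle of weight $\lambda\in\Z^4$ has $x_j=\lambda_j-\lambda_{j+1}+1$.

\medskip

\noindent{\bf Leading terms.} The letters $q,q',q'',Q$ always denote powers of $p$ (possibly $1$). Let
\[ \St=\{tq : 1\leq t<p,\ q=p^k,\ k\geq 0\}.\]
For an integer $n\geq 1$, let $\ul{n}$ be the largest element of $\St$ that is $\leq n$, and let $\ol{n}$ be the smallest one that is $\geq n$. So $\ul{n}$ is the leading term of the $p$-adic expansion of $n$. Let $\lev(n)$ be the largest power of $p$ that is $\leq n$. Every $n\geq 2$ is uniquely of the form
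\begin{equation}\label{eq:tqr}
n=tq+r,\qquad 2\leq t<2p,\qquad 0\leq r<q.
\end{equation}
We put $[n]=tq$, and $[1]=1$. With this notation we define
\[
g(n)=\begin{cases}(t-1)q+\ul{r} & \text{if }n>[n]=\ul{n},\\ \ul{n} & \text{otherwise,}\end{cases}
\qquad
h(n)=\begin{cases}\ol{n}+\lev(n)-\ul{\ol{n}-n} & \text{if }n\notin\St,\\ 0 & \text{if }n\in\St.\end{cases}
\]
For $B,C\geq 1$, let $c=\ul{\min(B,C)}$, $M=\max(B,C)$ and $n=M+c$, and define
\begin{equation}\label{eq:def-f}
e=\begin{cases}[n] & \text{if }M\geq\ul{n},\\ \ul{n} & \text{if }M<\ul{n},\end{cases}
\qquad
f(B,C)=\begin{cases}e & \text{if }B\geq C,\\ c+\ul{e-c} & \text{if }B<C.\end{cases}
\end{equation}
Finally, we need two conditions on positive integers $a,b,c$. Both are declared false if $b=c\in\St$. Otherwise they read
\[
\begin{aligned}
\Phi(a,b,c):&\quad \ol{a}+b>[c],\ \text{ or }\ b>g(c),\ \text{ or }\ \bigl(b<\ul{c}\ \text{ and }\ \min(a,2\ul{c}-c)>\ul{\ul{c}-b}\,\bigr);\\
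\Psi(a,b,c):&\quad a>[b],\ \text{ or }\ c>g(b),\ \text{ or }\ \bigl(c<\ul{b}<a\ \text{ and }\ 2\ul{b}-b>\ul{\ul{b}-c}\,\bigr).
\end{aligned}
\]

\medskip

\noindent{\bf The vanishing theorems.} Throughout the paper, $A,B,C$ denote positive integers.

\begin{theorem}\label{thm:I}
Let $x=(-A,B,C)$. Then $H^i(x)=0$ for $i\notin\{1,2,3\}$, and the following hold.
\begin{enumerate}
\item $H^1(x)\neq 0$ if and only if $B>\ul{A}$.
\item $H^2(x)\neq 0$ if and only if one of the following holds:
\begin{itemize}
\item $A\leq B$, and either $B<\ol{A}$ or $B+\ul{C}<h(A)$;
\item $B<A<B+C$;
\item $A\geq B+C$ and $\Phi(C,B,A)$.
\end{itemize}
\item $H^3(x)\neq 0$ if and only if $A>f(B,C)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:II}
Let $x=(A,-B,C)$ with $A\leq C$. Then $H^i(x)=0$ for $i\notin\{1,2,3,4\}$, and the following hold.
\begin{enumerate}
\item $H^1(x)\neq 0$ if and only if $A>\ul{B}$.
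\item $H^2(x)\neq 0$ if and only if one of the following holds:
\begin{itemize}
\item $B\leq A$, and either $A<\ol{B}$ or $C<h(B)$;
\item $A<B<C$;
\item $B\geq C$ and $\Psi(C,B,A)$.
\end{itemize}
\item $H^3(x)\neq 0$ if and only if one of the following holds:
\begin{itemize}
\item $B\leq C$, and
\begin{equation}\label{eq:Theta}
B>[C],\ \text{ or }\ B>\ul{A}+g(C),\ \text{ or }\ \bigl(B>\ul{C}\ \text{ and }\ \Phi(2\ul{C}-C,B-\ul{C},A)\bigr);
\end{equation}
\item $C<B<A+C$;
\item $B\geq A+C$, and either $B<\ol{A}+\ol{C}$ or $B<h(C)$.
\end{itemize}
\item $H^4(x)\neq 0$ if and only if $B>\ul{A}+\ul{C}$.
\end{enumerate}
\end{theorem}

Part (1) of each theorem is a case of Andersen's theorem \cite{And79}. The following standard facts show that the two theorems account for every line bundle on $\F$.
\begin{itemize}
\item If some $x_j=0$, then $x$ is \defi{acyclic}, meaning that $H^i(x)=0$ for all $i$.
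\item If all $x_j>0$, then $H^i(x)\neq 0$ exactly when $i=0$, by Kempf's theorem.
\item Serre duality gives $H^i(x)\simeq H^{6-i}(-x)^{\vee}$. We may thus assume that at most one coordinate of $x$ is negative.
\item Replacing $V$ by $V^{\vee}$ replaces $x$ by its \defi{mirror image} $(x_3,x_2,x_1)$, and preserves the dimension of each $H^i$.
\end{itemize}

\begin{example}
The line bundles studied in \cite{GR} for $\dim V=4$ are the mirror images of $x=(-d-2,1,a+1)$, with $a\geq d\geq 1$. Here $f(1,a+1)=1+\ul{[a+2]-1}$. If $\ul{d}=tq$ with $1\leq t<p$, then Theorem~\ref{thm:I}(3) says that $H^3(x)=0$ if and only if $a\geq(t+2)q-2$. This agrees with \cite[Theorem~1.1(1)]{GR}.

That threshold involves a single power of $p$, whereas on $\F$ several can interact. Take $p=2$, $0\leq j\leq k-2$, $B\geq 2^k$ and $2^i\leq C<2^{i+1}$. Then
\[ H^2(2^j-2^k,B,C)\neq 0\iff B<3\cdot 2^{k-1}-2^j-2^i.\]
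\end{example}

\medskip

\noindent{\bf Consequences.} The first one describes the shape of the set of non-vanishing degrees.

\begin{corollary}\label{cor:interval}
For every line bundle $\mc{L}$ on $\F$, the set $\{i:H^i(\F,\mc{L})\neq 0\}$ consists of at most three consecutive integers.
\end{corollary}

In characteristic zero, $x$ is acyclic whenever $x$ lies on a wall of a Weyl chamber. In characteristic $p$ few of these weights remain acyclic.

\begin{corollary}\label{cor:acyclic}
Up to $x\mapsto -x$ and mirror images, the acyclic weights with all $x_j\neq 0$ are:
\begin{enumerate}
\item $(-A,A,C)$ and $(A,-A,C)$, with $A\in\St$;
\item $(-A,A-C,C)$ with $A>C$, and $(A,-A-C,C)$, in both cases with $A,C\in\St$;
\item $q(-p-s,p,s)$, $q(-p-s,s,p)$, $q(s,-p-s,p+s)$ and $q(p,-p-s,p+s)$, with $1\leq s<p$.
\end{enumerate}
\end{corollary}

For a partition $\mu$ with at most three parts, the Schur functor of the cotangent sheaf on $\PP^3$ satisfies
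\[ H^i(\PP^3,\mathbb{S}_{\mu}\Omega\oo\mc{O}(m))=H^i(m-|\mu|-\mu_1+1,\ \mu_1-\mu_2+1,\ \mu_2-\mu_3+1).\]
Theorem~\ref{thm:I} therefore locates all the zeros in the cohomology table of $\mathbb{S}_{\mu}\Omega$, and by Serre duality it does the same for Weyl functors. For these functors on $\PP^3$, this answers the vanishing part of a question in \cite[Section~4]{GRV}. For instance, $\Sym^4\Omega$ corresponds to $x=(-7,5,1)$. It has cohomology in degrees $1,2,3$ if $p=2$, in degrees $2,3$ if $p=3$, and in degree $3$ otherwise. In particular, Corollary~\ref{cor:interval} is sharp.

\medskip

\noindent{\bf Strategy.} Pushing $\mc{L}(x)$ forward along a $\PP^1$-fibration gives a bundle built from a $\GL_2$-module. Its top cohomology depends only on the simple quotients of that module. The central step is Proposition~\ref{prop:key}, which determines the next degree down. It uses a tilting cover of the module, or its Frobenius truncation, depending on the two leading digits of one coordinate of $x$. All the remaining degrees are reduced to this step by ordinary and affine reflections. The use of Frobenius truncations together with Castelnuovo--Mumford type arguments comes from \cite{GR}. The use of Frobenius splitting to produce cohomology goes back to Andersen \cite{And80}.

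\section{Preliminaries}

\subsection{Arithmetic}

In the notation \eqref{eq:tqr}, we have $\ul{n}=[n]$ if $t\leq p$, and $\ul{n}=pq<[n]$ if $t>p$. The functions $\ul{n}$, $\ol{n}$, $[n]$ are non-decreasing. Directly from the definitions,
\begin{equation}\label{eq:basic}
a>\ul{b}\iff\ol{a}>b,\qquad n/2<\ul{n}\leq[n]\leq n,\qquad g(n)\leq\ul{n},
\end{equation}
and $g(n)=[n]$ only when $n\in\St$. We also have
\begin{equation}\label{eq:half}
s\in\St,\quad 2s\leq n\quad\Longrightarrow\quad s<g(n).
\end{equation}
This is clear if $g(n)=\ul{n}$. Otherwise $t\leq p$ and $s<tq$, so $s\leq(t-1)q<g(n)$.

If $n\notin\St$, $q=\lev(n)$ and $N=\ol{n}$, then $N=tq$ with $2\leq t\leq p$, and $0<N-n<q$. For such $N$,
\begin{equation}\label{eq:step}
[n']=\ul{n'}=N\ \text{ if }N\leq n'<N+q,\qquad [n']\geq N+q\ \text{ if }n'\geq N+q.
\end{equation}
We will freely use that our functions are compatible with deleting lower digits:
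\begin{itemize}
\item if $q'\leq n$, then $\ul{\lfloor n/q'\rfloor}=\ul{n}/q'$ and $\ol{\lceil n/q'\rceil}=\ol{n}/q'$;
\item if $2q'\leq n$, then $[\lfloor n/q'\rfloor]=[n]/q'$;
\item if $[n]=\ul{n}$ and $q'\leq n-\ul{n}$, then $g(\lfloor n/q'\rfloor)=g(n)/q'$;
\item if $q'\leq\ol{n}-n$, then $h(\lceil n/q'\rceil)=h(n)/q'$.
\end{itemize}

\subsection{Generalities on cohomology}

The fundamental weights $\omega_1,\omega_2,\omega_3$ are the standard basis of $\Z^3$. The simple roots and simple reflections are
\[\alpha_1=(2,-1,0),\quad\alpha_2=(-1,2,-1),\quad\alpha_3=(0,-1,2),\qquad\sigma_jx=x-x_j\alpha_j.\]
We call $x$ \defi{regular} if the six numbers $x_1$, $x_2$, $x_3$, $x_1+x_2$, $x_2+x_3$, $x_1+x_2+x_3$ are non-zero. Its \defi{length} is then the number of negative ones. It will be convenient to work with the sets
\[\N_i=\{x\in\Z^3: H^k(x)\neq 0\text{ for some }k\geq i\}.\]

By Kempf's theorem, $\mc{L}(-A,B,C)$ has no higher direct images on $\PP^3$, and $\mc{L}(A,-B,C)$ has none on the Grassmannian $\operatorname{Gr}(2,4)$. Neither has sections. Together with the two dualities, this restricts the possible degrees of cohomology as follows.
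\begin{equation}\label{eq:signs}
\begin{array}{c|c|c|c|c|c|c}
\text{signs of }x & {+}{+}{+} & {-}{+}{+},\ {+}{+}{-} & {+}{-}{+} & {-}{+}{-} & {+}{-}{-},\ {-}{-}{+} & {-}{-}{-}\\ \hline
\text{degrees} & 0 & 1,2,3 & 1,2,3,4 & 2,3,4,5 & 3,4,5 & 6
\end{array}
\end{equation}
Since $\F$ and $\mc{L}(x)$ are defined over $\Z$, the universal coefficient theorem and Bott's theorem in characteristic zero give the following (see \cite[II.5.5]{Jan}).

\begin{lemma}\label{lem:bott}
If $x$ is regular of length $i$, then $H^i(x)\neq 0$. If $H^i(x)\neq 0$ and $H^{i-1}(x)=H^{i+1}(x)=0$, then $x$ is regular of length $i$.
\end{lemma}

We say that $y\in\Z^3$ is a \defi{rounding} of $x/q$ if $|x_j-qy_j|<q$ for all $j$. An example is $y=\lfloor x/q\rfloor$, taken in each coordinate. The next lemma is a two-sided form of \cite[Proposition~3.3]{And80}; see also \cite{Rac}.

\begin{lemma}\label{lem:round}
If $y$ is a rounding of $x/q$ and $H^i(y)\neq 0$, then $H^i(x)\neq 0$.
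\end{lemma}

\begin{proof}
Let $E$ be the sum of the three Schubert divisors and the three opposite Schubert divisors. Two of these six lie in each class $\det\mc{Q}_j$. The divisor $(p-1)E$ defines a Frobenius splitting of $\F$ \cite[Section~2.3]{BK}. So if $\varphi$ is the $q$-th power Frobenius, then $\mc{O}\to\varphi_*\mc{O}(D)$ splits for every divisor $0\leq D\leq(q-1)E$. The exponents of $\mc{L}(x)\oo\mc{L}(y)^{-q}$ are $x_j-qy_j+q-1\in[0,2(q-1)]$, so this bundle is $\mc{O}(D)$ for such a $D$. By the projection formula, $\mc{L}(y)$ is a summand of $\varphi_*\mc{L}(x)$.
\end{proof}

The same proof applies to the flag variety of $\SL_3$. To propagate vanishing we use the Koszul complex on the sections of the globally generated bundle $\mc{D}=\det\mc{Q}_j$. It resolves $\mc{D}$ by sums of copies of $\mc{O},\mc{D}^{-1},\mc{D}^{-2},\dots$, and this gives the following.

\begin{lemma}\label{lem:koszul}
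Let $\mc{M}$ be a vector bundle on $\F$. If $H^{i+k}(\F,\mc{M}\oo\mc{D}^{-k})=0$ for all $k\geq 0$, then $H^i(\F,\mc{M}\oo\mc{D})=0$. In particular, if $x-k\omega_j\notin\N_{i+k}$ for all $k\geq 0$, then $x+\omega_j\notin\N_i$.
\end{lemma}

When applying this lemma, we only mention the values of $k$ that are not already covered by \eqref{eq:signs} or by a zero coordinate.

\subsection{Modules for $\GL_2$}

Let $U=\kk^2$, and let $D^k$ denote the $k$-th divided power. For integers $a>b$ put
\[\nabla(a,b)=\Sym^{a-b-1}U\oo(\det U)^b,\qquad\Delta(a,b)=D^{a-b-1}U\oo(\det U)^b.\]
Let $L(a,b)$ and $T(a,b)$ be the simple module and the indecomposable tilting module with the same highest weight $(a-1,b)$. We use the following known facts.
\begin{enumerate}
\item[(G1)] $\Delta(a,b)$ has simple head $L(a,b)$, and $\nabla(a,b)$ has simple head $L(b+\ul{a-b},\,a-\ul{a-b})$ \cite{And79}, \cite[II.5.15--5.16]{Jan}. If $a-b\in\St$, then $\nabla(a,b)=\Delta(a,b)$ is simple.
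\item[(G2)] $T(a,b)$ has a filtration with factors $\nabla(a-k,b+k)$, and another with factors $\Delta(a-k,b+k)$. Here $k$ runs once through the sums of subsets of the non-zero, non-leading terms of the $p$-adic expansion of $a-b$. The factor $\nabla(a,b)$ is a quotient, and the factor $\Delta(a,b)$ is a submodule \cite{Don93,TW}.
\item[(G3)] For $0<r<Q$, let $F^QU\subset\Sym^QU$ be the span of the $Q$-th powers. There are exact sequences
\[0\lra F^QU\oo\Sym^{r-1}U\lra\nabla(Q+r,0)\lra\Delta(Q,r)\lra 0,\]
\[0\lra\nabla(Q,r)\lra\Delta(Q+r,0)\lra F^QU\oo D^{r-1}U\lra 0.\]
The first comes from the duality on the truncated symmetric algebra $\Sym U/\langle F^QU\rangle$ \cite[Section~2.2]{GR}. The second is its contravariant dual.
\end{enumerate}

\subsection{The three $\PP^1$-fibrations}

Let $\pi_j:\F\to\F_j$ be the $\PP^1$-bundle that forgets $\mc{Q}_j$. The bundle $\mc{U}_j=\pi_{j*}\det\mc{Q}_j$ has rank two and is globally generated. Fix $x$ and $j$. The line bundle $\mc{L}(x+(1-x_j)\omega_j)$ descends to a line bundle $\mc{L}_0$ on $\F_j$. For a $\GL_2$-module $M$ we put
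\[\HH^i(M)=H^i(\F_j,M(\mc{U}_j)\oo\mc{L}_0).\]
This is a cohomological functor of $M$, and it does not depend on $x_j$. The direct images of line bundles along $\pi_j$ give, whenever $a+b=x_j$,
\begin{equation}\label{eq:dictionary}
\HH^i(\nabla(a,b))=H^i(x-b\alpha_j),\qquad\HH^i(\Delta(a,b))=H^{i+1}(x-a\alpha_j).
\end{equation}
Combining this with (G1), we obtain the classical reflection rule
\begin{equation}\label{eq:reflect}
H^i(x)\simeq H^{i+1}(\sigma_jx)\quad\text{if }x_j\in\St.
\end{equation}
It has the following affine analogue.

\begin{lemma}\label{lem:affine}
Let $x_j=s-N$, where $N,s\in\St$ and $s<\lev(N)$. Suppose that neither $\sigma_jx$ nor $x+N\alpha_j$ lies in $\N_k$. If $i\geq k$, then $x-s\alpha_j\in\N_{i+1}$ implies $x\in\N_i$. If $i>k$, the converse also holds.
\end{lemma}

\begin{proof}
By (G2), the module $T=T(s,-N)$ is filtered by $\nabla(s,-N)$ and $\nabla(0,s-N)$. So $\HH^i(T)=0$ for $i\geq k$, by \eqref{eq:dictionary}. The sequence $0\to\Delta(s,-N)\to T\to\Delta(0,s-N)\to 0$ yields exact sequences
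\[\HH^{i-1}(T)\lra H^i(x)\lra H^{i+1}(x-s\alpha_j)\lra\HH^i(T),\]
from which both claims follow.
\end{proof}

\section{The two highest degrees}\label{sec:top}

In this section we treat three situations in parallel. In each one we fix an index $j$, write $n=x_j$, and attach integers $d,u,v$ to $x$:
\[
\begin{array}{c|c|c|c|c|c|c}
 & x & j & n & d & u & v\\ \hline
\text{(a)} & (-A,B,-C) & 2 & B & 5 & \max(A,C) & \min(A,C)\\
\text{(b)} & (-A,-B,C) & 3 & C & 5 & \ol{A}+B & B\\
\text{(c)} & (A,-B,C) & 3 & C & 4 & B & B-\ul{A}
\end{array}
\]
The numbers $u,v$ do not depend on $n$.

\begin{lemma}\label{lem:top}
In each situation, the following hold for a finite dimensional $\GL_2$-module $M$.
\begin{enumerate}
\item $\HH^i(M)=0$ for $i>d$. Moreover, $\HH^d(M)\neq 0$ if and only if $M$ has a simple quotient $L(a,b)$ with $a<v$. In particular, $x\in\N_d$ if and only if $v>\ul{n}$.
\item If $\HH^d(M)=0$, then $\HH^d(M\oo\Sym^kU)=0$ for all $k\geq 0$.
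\item If $a\geq u$, then $\HH^i(\Delta(a,b))=0$ for $i\geq d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=\F_j$ in (a) and (b), and let $Y=\operatorname{Gr}(2,4)$ in (c). Then $Y=\SL_4/P$ has dimension $d$, and $\HH^i(M)=H^i(Y,\mc{E})$ for a bundle $\mc{E}$ associated with a module for the Levi factor of $P$. In (c), $\mc{E}$ is a line bundle twist of $\Sym^{A-1}\mc{U}_1\oo M(\mc{U}_3)$.

The head of a simple $\SL_4$-module, viewed as a $P$-module, is the simple Levi module of the same highest weight. By Frobenius reciprocity, a Levi module therefore has non-zero $H^0$ on $Y$ if and only if one of its simple submodules has dominant highest weight. By Serre duality, it has non-zero $H^d$ if and only if one of its simple quotients does. In particular, a Weyl module for the Levi factor has non-zero $H^d$ if and only if its head does.

In (a) and (b) we conclude, taking $n=a+b$, that $\HH^5(L(a,b))\neq 0$ if and only if $H^6(x-a\alpha_j)\neq 0$. This means that all coordinates of $x-a\alpha_j$ are negative, that is, $a<v$. In (c), by (G1) the simple quotients of $\mc{E}$ are the outer tensor products of $L(\ul{A},A-\ul{A})$ with the simple quotients $L(a,b)$ of $M$. The condition becomes $H^6(x-\ul{A}\alpha_1-a\alpha_3)\neq 0$, that is, $\ul{A}+a<B$. The last claim in (1) follows by taking $M=\nabla(n,0)$, whose head is $L(\ul{n},n-\ul{n})$.

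Part (2) holds because $\Sym^k\mc{U}_j$ is globally generated on $Y$, and $H^d(Y,-)$ is right exact.

For (3), we must show that $x-a\alpha_j\notin\N_d$ when $n=a+b$. In (a) and (c) this weight is $(a-A,b-a,a-C)$ and $(A,a-B,b-a)$ respectively, and \eqref{eq:signs} applies. In (b) it is $(-A,a-B,b-a)$, with $\ul{a-B}\geq\ol{A}\geq A$. It is not in $\N_5$, by part (1) in situation (a).
\end{proof}

We record part (1) explicitly:
\begin{equation}\label{eq:top}
\begin{aligned}
(-A,B,-C)\in\N_5&\iff\min(A,C)>\ul{B},\\
(-A,-B,C)\in\N_5&\iff B>\ul{C},\\
(A,-B,C)\in\N_4&\iff B>\ul{A}+\ul{C}.
\end{aligned}
\end{equation}
The following is the key step of the paper.

\begin{proposition}\label{prop:key}
In each of the situations \textup{(a), (b), (c)}, the following hold.
\begin{enumerate}
\item If $v>g(n)$, then $x\in\N_{d-1}$.
\item If $v\leq g(n)$ and $u\leq[n]=\ul{n}$, then $x\notin\N_{d-1}$.
\item If $v\leq g(n)$, $u\leq[n]$ and $[n]>\ul{n}$, then $x\in\N_{d-1}$ if and only if $x-\ul{n}\alpha_j\in\N_d$.
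\end{enumerate}
\end{proposition}

\begin{proof}
Recall that $H^i(x)=\HH^i(\nabla(n,0))$. Let $T=T(n,0)$, and let $K$ be the kernel of $T\to\nabla(n,0)$.

(1) If $v>\ul{n}$ then $x\in\N_d$. We may thus assume that $n=tq+r$ with $2\leq t\leq p$ and $0<r<q$, and that
\[(t-1)q+\ul{r}<v\leq tq.\]
Suppose first that $r\in\St$. Then $T$ is filtered by $\Delta(n,0)$ and $\Delta(tq,r)$, so $\HH^d(T)=0$ by Lemma~\ref{lem:top}(1). The head of $K=\nabla(tq,r)$ has first entry $r+(t-1)q<v$, so $\HH^d(K)\neq 0$. Hence $H^{d-1}(x)\neq 0$.

For general $r$, let $q'=\lev(r)$. Unless we are in (c) with $A<q'$, the weight $\lfloor x/q'\rfloor$ is in the same situation as $x$. Its parameters are $(tq+\ul{r})/q'$ and $\lceil v/q'\rceil$ in place of $n$ and $v$. The previous paragraph applies to it, and Lemma~\ref{lem:round} concludes.

In (c) with $A<q'$, put $q''=\lev(A)$ and $y=\lfloor x/q''\rfloor=(a,-B',C')$. Then $a=\ul{A}/q''\in\St$ and $B'-a=\lceil v/q''\rceil>g(C')$. Therefore $\sigma_1y=(-a,a-B',C')\in\N_4$ by situation (b). By \eqref{eq:reflect} we get $y\in\N_3$, hence $x\in\N_3$.

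(2) Every factor $\Delta(n-k,k)$ of $T$ has $n-k\geq\ul{n}\geq u$. So $\HH^i(T)=0$ for $i\geq d-1$, and it suffices to show that $\HH^d(K)=0$. If $n\in\St$ then $K=0$. Otherwise $n=tq+r$ as in (1), and $K$ is filtered by modules $\nabla(n-k,k)$, where $k$ is a non-empty sum of terms of the expansion of $r$. The head of such a factor has first entry $k+\ul{n-2k}$.
\begin{itemize}
\item If $k$ omits the term $\ul{r}$, then $2k\leq 2(r-\ul{r})<r$. The first entry is then at least $tq$.
\item If $k$ includes the term $\ul{r}$, then $n-2k\geq tq-r>(t-1)q$. The first entry is then at least $\ul{r}+(t-1)q$.
\end{itemize}
In both cases it is at least $g(n)\geq v$, so $\HH^d(K)=0$.

(3) Now $n=Q+r$, where $Q=\ul{n}=pq\geq v$ and $\ul{r}=[n]-Q=(t-p)q$. Let $M_k=F^QU\oo\Sym^{k-1}U$. Since $M_1=L(Q+1,0)$, parts (1) and (2) of Lemma~\ref{lem:top} give $\HH^d(M_k)=0$ for all $k\geq 1$. We claim that
\[\HH^{d-1}(M_k)=0\quad\text{for }\ul{r}\leq k\leq r.\]

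For $k=\ul{r}$ we have $\Sym^{k-1}U\simeq D^{k-1}U$, so (G3) gives
\[0\lra\nabla(Q,k)\lra\Delta([n],0)\lra M_k\lra 0.\]
The middle term has $\HH^{d-1}=0$ because $[n]\geq u$. The left term is simple, since $Q-k=(2p-t)q\in\St$, so it has $\HH^d=0$ because $Q\geq v$. This proves the claim for $k=\ul{r}$.

If $r>\ul{r}$ then $q>1$, so $k\geq 2$ throughout the range. To pass from $k$ to $k+1$, we apply Lemma~\ref{lem:koszul} with $i=d-1$ to
\[\mc{M}=\pi_j^*(F^Q\mc{U}_j\oo\mc{L}_0)\oo\mc{D}^{k-1}.\]
We need $H^{d-1+l}(\F,\mc{M}\oo\mc{D}^{-l})=0$ for $l\geq 0$. For $l<k$ this group is $\HH^{d-1+l}(M_{k-l})$, which vanishes by induction if $l=0$, by the above if $l=1$, and by degree if $l\geq 2$. For $l=k$ the bundle has no cohomology. For $l>k$ the group is $\HH^{d-2+l}$ of some module, which vanishes since $l\geq 3$. The claim follows.

The first sequence in (G3) now gives $H^i(x)\simeq\HH^i(\Delta(Q,r))=H^{i+1}(x-Q\alpha_j)$ for all $i\geq d-1$.
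\end{proof}

It remains to consider $u>[n]$. There we need one family of non-vanishing groups that does not come from rounding alone.

\begin{lemma}\label{lem:chain}
Suppose that $A\leq C$, that $[C]=\ul{C}=N$, and that $N<B<\ul{A}+N$. Then $(A,-B,C)\in\N_3$.
\end{lemma}

\begin{proof}
The hypotheses force $A\geq 2$. Write $N=tq$ as in \eqref{eq:tqr}, and put $A'=\max(A,2q)$ and $a=\lfloor A'/q\rfloor$, so that $2\leq a\leq t$. The weight $(a,-t-1,t)$ is regular of length $3$, and it is a rounding of $(A',-N-1,C)/q$. Hence $(A',-N-1,C)\in\N_3$.

For $A''\geq 2$ we have $(A''-1,-N-1,C)\notin\N_4$ by \eqref{eq:top}. Lemma~\ref{lem:koszul} then shows that $(A''+1,-N-1,C)\in\N_3$ implies $(A'',-N-1,C)\in\N_3$. Descending from $A'$, we obtain $(A,-N-1,C)\in\N_3$.

Similarly, for $B'<\ul{A}+N$ we have $(A,-B'-1,C)\notin\N_4$. So $(A,-B'+1,C)\in\N_3$ implies $(A,-B',C)\in\N_3$, and we conclude by induction on $B'$.
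\end{proof}

\begin{theorem}\label{thm:next}
The following hold.
\begin{enumerate}
\item[(a)] If $A\geq C$, then $(-A,B,-C)\in\N_4$ if and only if $\Psi(A,B,C)$.
\item[(b)] $(-A,-B,C)\in\N_4$ if and only if $\Phi(A,B,C)$.
\item[(c)] If $A\leq C$ and $B\leq C$, then $(A,-B,C)\in\N_3$ if and only if \eqref{eq:Theta} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
In (a) and (b), if $B=C\in\St$ then $\sigma_3x$ has a zero coordinate, so $x$ is acyclic by \eqref{eq:reflect}. We exclude this case from now on. Each criterion then has three alternatives, of which the first is $u>[n]$ and the second is $v>g(n)$. By Proposition~\ref{prop:key}(1) we may assume that $v\leq g(n)$.

\medskip

\noindent{\bf The case $u\leq[n]$.} If $[n]=\ul{n}$, then $x\notin\N_{d-1}$ by Proposition~\ref{prop:key}(2). The third alternative also fails, since by \eqref{eq:basic} it implies $u>\ul{n}$.

If $[n]>\ul{n}=Q$, then in the three situations $x-Q\alpha_j$ is respectively
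\[(Q-A,\,B-2Q,\,Q-C),\qquad(-A,\,Q-B,\,C-2Q),\qquad(A,\,Q-B,\,C-2Q).\]
In (a) and (b) we have $v\leq Q$. By \eqref{eq:signs} and \eqref{eq:top}, the weight lies in $\N_5$ exactly when the third alternative holds. In (c), it lies in $\N_4$ exactly when $B>Q$ and $\Phi(2Q-C,B-Q,A)$ holds, by part (b) applied to its mirror image. (The proof of (b) does not use (c).) Proposition~\ref{prop:key}(3) concludes.

\medskip

\noindent{\bf The case $u>[n]$.} We must show that $x\in\N_{d-1}$. In (a) and (b) we have $v<[n]$, because $v=g(n)=[n]$ occurs only in the excluded case. In (c) we have $n\geq B>[n]$. So $n\geq 2$, and we write $[n]=tq$ as in \eqref{eq:tqr}.

(a) Here $C<tq<A$. Put $c=\max(1,\lfloor C/q\rfloor)<t$. The rounding $(-\lceil A/q\rceil,t,-c)$ of $x/q$ is regular of length $4$.

(b) Put $m=tq-B>0$, so that $A>\ul{m}$ by \eqref{eq:basic}. There are three cases.
\begin{itemize}
\item If $\lev(m)=q$, then $\lfloor x/q\rfloor=(-a,-b,t)$ satisfies $b<t<a+b$. It is regular of length $4$.
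\item If $\lev(m)=pq$, then $A>pq$ and $B<pq<C<2pq$. The rounding $(-\lceil A/pq\rceil,-1,2)$ of $x/pq$ is regular of length $4$.
\item If $q'=\lev(m)<q$, then $(t-1)q<B\leq\ul{C}$, which forces $\ul{C}=tq$. We have $\lfloor x/q'\rfloor=(-A',s-N,C')$, where $s=\ul{m}/q'<p$, $A'>s$, and $N=tq/q'=[C']=\ul{C'}$. Lemma~\ref{lem:chain} gives $(s+1,-N-1,C')\in\N_3$. Since $s+1\in\St$, we get $(-s-1,s-N,C')\in\N_4$ from \eqref{eq:reflect}. By \eqref{eq:top}, no weight $(-A'',s-N,C')$ with $A''>0$ lies in $\N_5$. So Lemma~\ref{lem:koszul} shows that membership in $\N_4$ persists when $A''$ increases, and $\lfloor x/q'\rfloor\in\N_4$.
\end{itemize}

(c) Here $tq<B\leq C<(t+1)q$ and $B\leq\ul{A}+g(C)$. If $t\leq p$ then $g(C)<tq=\ul{C}$, and Lemma~\ref{lem:chain} applies. If $t>p$ then $g(C)=pq$, hence $A>q$. Put $a=\max(2,\lfloor A/q\rfloor)\leq t$. The rounding $(a,-t-1,t)$ of $x/q$ is regular of length $3$.

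In every case, Lemmas~\ref{lem:bott} and~\ref{lem:round} complete the proof.
\end{proof}

\section{Top cohomology on $\PP^3$}

We now prove Theorem~\ref{thm:I}(3). We first observe that
\begin{equation}\label{eq:mono}
x=(-A,B,C)\notin\N_3\quad\Longrightarrow\quad x+\omega_j\notin\N_3\quad\text{for }j=1,2,3.
\end{equation}
Indeed, the only weights to be checked in Lemma~\ref{lem:koszul} are $(-A,-1,C)$ and $(-A,B,-1)$, with $k=2$. They are not in $\N_5$, by \eqref{eq:top}. Applying \eqref{eq:reflect} to $(\ol{A},B-\ol{A},C)$ and then using \eqref{eq:mono}, we get
\begin{equation}\label{eq:easy}
(-A,B,C)\notin\N_3\quad\text{if }B\geq\ol{A}.
\end{equation}

\begin{theorem}\label{thm:f}
We have $(-A,B,C)\in\N_3$ if and only if $A>f(B,C)$.
\end{theorem}

\begin{proof}
Let $x=(-A,B,C)$, and let $c,M,n,e$ be as in \eqref{eq:def-f}. Since $2c\leq n$, \eqref{eq:half} gives $c<g(n)\leq\ul{n}$. We claim that
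\begin{equation}\label{eq:carry}
\text{if }[n]>\ul{n}=Q,\quad\text{then}\quad 2Q-n>\ul{Q-c}\iff M<Q.
\end{equation}
Write $Q=pq$, so that $n\geq Q+q$. If $c\geq q$, then $Q-c\in\St$, and the claim follows from $2Q-n=(Q-M)+(Q-c)$. If $c<q$, then $\ul{Q-c}=Q-q$, and both sides are false.

Suppose first that $B\geq C=c$. By \eqref{eq:reflect}, $x\in\N_3$ if and only if $\sigma_3x=(-A,n,-c)\in\N_4$. By Theorem~\ref{thm:next}(a), this happens if and only if $A>[n]$, or both $A>\ul{n}$ and $2\ul{n}-n>\ul{\ul{n}-c}$. By \eqref{eq:carry}, this is the condition $A>e$.

Suppose next that $c=B\leq C$. Now $x\in\N_3$ if and only if $\sigma_2x=(c-A,-c,n)\in\N_4$. If $A\leq c$ this fails, by \eqref{eq:top}. If $A>c$, then by Theorem~\ref{thm:next}(b) and \eqref{eq:basic} it is equivalent to
\[A-c>\ul{[n]-c},\quad\text{or}\quad\min(A-c,\,2\ul{n}-n)>\ul{\ul{n}-c}.\]
By \eqref{eq:carry}, this is the condition $A>c+\ul{e-c}$.

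In general, replacing the smaller of $B,C$ (namely $C$, if they are equal) by $c$ does not change $f(B,C)$. So $A\leq f(B,C)$ implies $x\notin\N_3$, by \eqref{eq:mono}. Conversely, suppose that $A>f(B,C)$, and let $q'=\lev(c)$. The weight $\lfloor x/q'\rfloor$ has parameters $c/q'$, $\lfloor M/q'\rfloor$, $\lfloor n/q'\rfloor$ and $e/q'$. It falls under the first case if $B\geq C$, and under the second case if $B<C$. In either case the threshold is $f(B,C)/q'<\lceil A/q'\rceil$. Hence $\lfloor x/q'\rfloor\in\N_3$, and Lemma~\ref{lem:round} concludes.
\end{proof}

\section{The remaining degrees}

Three thresholds are still missing. We begin with the cohomology inherited from $\SL_3$.

\begin{lemma}\label{lem:levi}
We have $H^2(x)\neq 0$ in the following cases:
\begin{enumerate}
\item $x=(-A,B,C)$ with $A\leq B<\ol{A}$;
\item $x=(A,-B,C)$ with $B\leq A<\ol{B}$ and $A\leq C$.
\end{enumerate}
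\end{lemma}

\begin{proof}
In case (2) with $C=B$, we have $x=(B,-B,B)$ and $B\notin\St$. Then $H^1(x)\neq 0$ by \eqref{eq:top} and Serre duality, so $H^2(x)\neq 0$ by Lemma~\ref{lem:bott}. We therefore assume that $C>B$ in case (2).

Let $Z\subset\F$ be the flag variety of the Levi subgroup with simple roots $\alpha_1,\alpha_2$. The restriction of $\mc{L}(x)$ to $Z$ has coordinates $(x_1,x_2)$. Both $|x_1|$ and $|x_2|$ lie strictly between $tq$ and $(t+1)q$, for some $q$ and some $t\geq 1$. So $(x_1,x_2)/q$ has the rounding $(-t-1,t)$ or $(t,-t-1)$, which is regular of length $2$ for $\SL_3$. Hence $H^2(Z,\mc{L}(x))\neq 0$, as in Griffith's theorem. It suffices to show that the restriction map $H^2(x)\to H^2(Z,\mc{L}(x))$ is surjective.

Let $j$ be the index with $x_j<0$. Then $H^{i+1}(x)=\HH^i(\Delta(0,x_j))$. For a module $M$ whose composition factors are among the $L(-k,x_j+k)$, $k\geq 0$, consider the restriction map
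\[\rho_M:\HH^{\bullet}(M)'\lra H^{\bullet}\bigl(\pi_j(Z),M(\mc{U}_j)\oo\mc{L}_0\bigr).\]
Here the prime denotes the sum of the torus weight spaces for weights congruent to that of $\mc{L}(x)$ modulo $\Z\alpha_1+\Z\alpha_2$. This is a morphism of cohomological functors of $M$.

The module $\nabla(-k,x_j+k)$ corresponds to the weight $y=\sigma_jx-k\alpha_j$, which has $y_1,y_2\geq 0$ and $y_3>0$. If $y_1y_2=0$, then the source and target of $\rho_M$ both vanish. Otherwise $\rho_M$ is an isomorphism, by Kempf's theorem and \cite[II.5.21]. By descending induction on $k$, the map $\rho_M$ is an isomorphism for each $L(-k,x_j+k)$. It is then an isomorphism for $\Delta(0,x_j)$.
\end{proof}

\begin{lemma}\label{lem:h}
If $\ol{A}+\ol{C}\leq B<h(A)$, then $x=(-A,B,-C)\in\N_3$.
\end{lemma}

\begin{proof}
The hypothesis forces $A\notin\St$. Let $q'=\lev(\ol{A}-A)$ and $q=\lev(A)/q'$. Then
\[y=\lfloor x/q'\rfloor=(s-N,B',-C'),\qquad N=\ol{A}/q',\qquad 1\leq s<p\leq q,\]
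and $N\leq B'<N+q-s$. Moreover, either $C'=1$ or $B'-N\geq\ol{C'}$. So in each of the weights
\[\sigma_1y=(N-s,\,B'-N+s,\,-C'),\qquad y+N\alpha_1=(N+s,\,B'-N,\,-C'),\]
the middle coordinate is either zero or at least $\ol{C'}$. By \eqref{eq:easy}, neither weight lies in $\N_3$.

On the other hand, $[B'+s]=N$ and $B'+s\notin\St$ by \eqref{eq:step}. Theorem~\ref{thm:next}(a) then gives
\[y-s\alpha_1=(-N-s,\,B'+s,\,-C')\in\N_4.\]
By Lemma~\ref{lem:affine} we get $y\in\N_3$, hence $x\in\N_3$.
\end{proof}

\begin{proposition}\label{prop:I2}
If $A\leq B$, then $x=(-A,B,C)\in\N_2$ if and only if $B<\ol{A}$ or $B+\ul{C}<h(A)$.
\end{proposition}

\begin{proof}
If $A\in\St$, then $x\notin\N_2$ by \eqref{eq:reflect} and Kempf's theorem, and both conditions fail. If $B<\ol{A}$, we apply Lemma~\ref{lem:levi}. So we assume that $A\notin\St$ and $B\geq N=\ol{A}$, and we put $q=\lev(A)$ and $m=N-A$.

Suppose first that $m\in\St$. The weights $\sigma_1x$ and $x+N\alpha_1$ have non-negative coordinates, so they are not in $\N_1$. By Lemma~\ref{lem:affine}, $x\in\N_2$ if and only if $(-N-m,B',C)\in\N_3$, where $B'=B+m$. We must show that this happens exactly when $n=B'+\ul{C}$ is less than $N+q$. We use Theorem~\ref{thm:f} and \eqref{eq:step}.
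\begin{itemize}
\item If $n<N+q$, then $C<B'$ and $f(B',C)=N<N+m$.
\item If $n\geq N+q$ and $C\leq B'$, then either $f(B',C)=[n]\geq N+q$, or $f(B',C)=\ul{n}>B'$. In both cases $f(B',C)\geq N+m$.
\item If $C>B'$, then $n\geq 2N\geq N+q$. The vanishing follows by \eqref{eq:mono} from the previous case, applied with $C=B'$.
\end{itemize}

Now let $m$ be arbitrary, and note that $h(A)=h(N-\ul{m})$. Suppose that $B+\ul{C}\geq h(A)$. Then $(\ul{m}-N,B,C)\notin\N_2$ by the above. For $A''<N$ we have $(-A''-1,B,C)\notin\N_3$ by \eqref{eq:easy}. Lemma~\ref{lem:koszul} thus lets us add $\omega_1$ repeatedly, and we get $x\notin\N_2$.

Suppose instead that $B+\ul{C}<h(A)$. Let $q'=\lev(\min(m,C))$ and $y=\lfloor x/q'\rfloor=(-A',B',C')$. Then
\[A'\notin\St,\qquad B'\geq\ol{A'},\qquad B'+\ul{C'}<h(A').\]
If $q'=\lev(m)$, then $\ol{A'}-A'\in\St$, so $y\in\N_2$ by the above. Otherwise $C'\in\St$. Then $\sigma_3y=(-A',B'+C',-C')\in\N_3$ by Lemma~\ref{lem:h}, so again $y\in\N_2$. Hence $x\in\N_2$.
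\end{proof}

\begin{proposition}\label{prop:III3}
If $A\geq C$ and $B\geq A+C$, then $x=(-A,B,-C)\in\N_3$ if and only if $B<\ol{A}+\ol{C}$ or $B<h(A)$.
\end{proposition}

\begin{proof}
Suppose that $B<\ol{A}+\ol{C}$. If $C\in\St$, then $\sigma_3x=(-A,B-C,C)\in\N_2$ by Lemma~\ref{lem:levi}, so $x\in\N_3$. If $C\notin\St$, put
\[q'=\lev(C),\qquad c=\ol{C}/q',\qquad A'=\lceil A/q'\rceil,\qquad B'=\max(\lfloor B/q'\rfloor,\,A'+c-1).\]
Then $c\in\St$ and $A'\geq c\geq 2$. Since $B/q'>A'+c-2$, the weight $y=(-A',B',-c)$ is a rounding of $x/q'$. If $B'=A'+c-1$, then $y$ is regular of length $3$. Otherwise $A'+c\leq B'<\ol{A'}+c$, and $y\in\N_3$ by the case just treated. In both cases $x\in\N_3$.

Suppose now that $B\geq\ol{A}+\ol{C}$. If $B<h(A)$, then Lemma~\ref{lem:h} applies. If $B\geq h(A)$, then Proposition~\ref{prop:I2} gives $(-A,B-\ol{C},\ol{C})\notin\N_2$. Hence $(-A,B,-\ol{C})\notin\N_3$ by \eqref{eq:reflect}. We have $A\leq\ul{B}$, and $\ol{C}+1\leq g(B)\leq\ul{B}$ by \eqref{eq:half}. For $1\leq C''\leq\ol{C}$, Theorem~\ref{thm:next}(a) and \eqref{eq:top} therefore give
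\[(-A,B,-C''-1)\notin\N_4,\qquad(-A,B,-C''-2)\notin\N_5.\]
Lemma~\ref{lem:koszul} lets us add $\omega_3$ repeatedly, and we get $x\notin\N_3$.
\end{proof}

\begin{proposition}\label{prop:II2}
If $B\leq A\leq C$, then $x=(A,-B,C)\in\N_2$ if and only if $A<\ol{B}$ or $C<h(B)$.
\end{proposition}

\begin{proof}
As in Proposition~\ref{prop:I2}, by \eqref{eq:reflect} and Lemma~\ref{lem:levi} we may assume that $B\notin\St$ and $A\geq N=\ol{B}$. Put $q=\lev(B)$ and $m=N-B$.

Suppose first that $m\in\St$. The weights $\sigma_2x$ and $x+N\alpha_2$ are not in $\N_1$. By Lemma~\ref{lem:affine}, $x\in\N_2$ if and only if $(A',-N-m,C')\in\N_3$, where $A'=A+m$ and $C'=C+m$. We apply Theorem~\ref{thm:next}(c) to this weight. By \eqref{eq:step}, the first alternative $N+m>[C']$ is equivalent to $C'<N+q$, that is, to $C<h(B)$.

Assume that $C'\geq N+q$; we show that the other two alternatives fail. By \eqref{eq:half}, both $g(A')$ and $g(C')$ exceed $q>m$. Since $\ul{A'}\geq N$, the second alternative fails. The third requires $\ul{C'}=N$ and $\Phi(w,m,A')$, where $w=2N-C'\leq N-q$. As $N-q\in\St$, we have $\ol{w}+m<N\leq\ul{A'}$. Together with $m<g(A')$, this shows that $\Phi(w,m,A')$ is false.

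Now let $m$ be arbitrary. If $C<h(B)$, then the case just treated applies to $\lfloor x/\lev(m)\rfloor$, and gives $x\in\N_2$. If $C\geq h(B)$, then $(A,\ul{m}-N,C)\notin\N_2$. For $1\leq B''<N$, Theorem~\ref{thm:next}(c) and \eqref{eq:top} give
\[(A,-B''-1,C)\notin\N_3,\qquad(A,-B''-2,C)\notin\N_4.\]
Lemma~\ref{lem:koszul} lets us add $\omega_2$ repeatedly, and we get $x\notin\N_2$.
\end{proof}

\section{Proofs of the main results}

It remains to pass from the sets $\N_i$ to individual cohomology groups. By Lemma~\ref{lem:bott}, a non-zero group $H^i(x)$ has a non-zero neighbor unless $x$ is regular of length $i$.

\begin{proof}[Proof of Theorem~\ref{thm:I}]
The range of degrees is given by \eqref{eq:signs}. Part (1) follows from \eqref{eq:top}, applied to the mirror image $(-C,-B,A)$ of $-x$. Part (3) is Theorem~\ref{thm:f}.

For (2), if $B<A<B+C$ then $x$ is regular of length $2$. If $A\leq B$, then $H^3(x)\neq 0$ implies $H^2(x)\neq 0$. So $H^2(x)\neq 0$ if and only if $x\in\N_2$, and Proposition~\ref{prop:I2} applies. If $A\geq B+C$, then $H^1(x)\neq 0$ implies $H^2(x)\neq 0$. So $H^2(x)\neq 0$ if and only if $-x\in\N_4$, and Theorem~\ref{thm:next}(b) applies.
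\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
The range of degrees and parts (1) and (4) follow from \eqref{eq:signs}, \eqref{eq:top} and Serre duality. The weight $x$ is regular of length $2$ if $A<B<C$, and regular of length $3$ if $C<B<A+C$. Four cases remain.
\begin{itemize}
\item If $B\leq A$, then $H^4(x)=0$, because $A<2\ul{A}\leq\ul{A}+\ul{C}$. So $H^3(x)\neq 0$ implies $H^2(x)\neq 0$. Thus $H^2(x)\neq 0$ if and only if $x\in\N_2$, and Proposition~\ref{prop:II2} applies.
\item If $B\geq C$, then $H^1(x)\neq 0$ implies $H^2(x)\neq 0$. Thus $H^2(x)\neq 0$ if and only if $-x\in\N_4$, and Theorem~\ref{thm:next}(a) applies.
\item If $B\leq C$, then $H^4(x)\neq 0$ implies $H^3(x)\neq 0$. Thus $H^3(x)\neq 0$ if and only if $x\in\N_3$, and Theorem~\ref{thm:next}(c) applies.
\item If $B\geq A+C$, then $H^1(x)=0$, because $A\leq B/2<\ul{B}$. So $H^2(x)\neq 0$ implies $H^3(x)\neq 0$. Thus $H^3(x)\neq 0$ if and only if $-x\in\N_3$, and Proposition~\ref{prop:III3} applies.\qedhere
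\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:interval}]
In Theorem~\ref{thm:II}, the inequality $A>\ul{B}$ implies $\ul{A}+\ul{C}\geq 2\ul{B}>B$. So $H^1(x)$ and $H^4(x)$ are never both non-zero. Hence the cohomology of any line bundle is confined to three consecutive degrees $i-1,i,i+1$. If $H^{i-1}$ and $H^{i+1}$ were non-zero and $H^i$ were zero, then by Lemma~\ref{lem:bott} the weight would have two different lengths.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:acyclic}]
The weights in (1) and (2) are carried by \eqref{eq:reflect}, used once or twice, to weights with a zero coordinate. So they are acyclic. Regular weights are not acyclic, and we go through the non-regular weights in Theorems~\ref{thm:I} and~\ref{thm:II}.

If $x=(-A,A,C)$, or $x=(A,-A,C)$ with $A\leq C$, then $H^2(x)\neq 0$ unless $A\in\St$. If $x=(A,-A-C,C)$, then $H^3(x)\neq 0$ unless $A,C\in\St$.

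Let $x=(-A,B,C)$ with $A=B+C$. It is acyclic if and only if $H^1(x)=H^3(x)=0$, that is, $B\leq\ul{A}$ and $f(B,C)\geq A$. In the notation \eqref{eq:def-f} we have $f(B,C)\leq e\leq n\leq A$. Equality throughout forces $C\in\St$ and $A=[A]$, and also $A\in\St$ or $M\geq\ul{A}$. If $A\in\St$, we are in case (2). Otherwise $A=(p+s)q$ with $1\leq s<p$, and $M\geq pq$. Since $B\leq pq$ and $C\in\St$, we get $M=pq$. This gives the first two weights in (3), and both satisfy $B\leq\ul{A}$ and $f(B,C)=A$.

Finally, let $x=(A,-C,C)$ with $A<C$. If $C\in\St$, then $x$ is the mirror image of a weight in (1), so we assume that $C\notin\St$. The weight $x$ is acyclic if and only if $H^2(x)=H^3(x)=0$. By Theorem~\ref{thm:II}(2), the vanishing of $H^2(x)$ means that $C=(p+s)q$ with $1\leq s<p$, and that $A=pq$ or $A\leq sq$. The vanishing of $H^3(x)$ then means that $\ul{A}\geq sq$ and that $\Phi((p-s)q,sq,A)$ is false. This leaves $A=sq$ and $A=pq$, and $\Phi$ is false for both.
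\end{proof}

\end{document}
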